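\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\I}{\mathrm{I}}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathcal{PG}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Soc}{\mathrm{Soc}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{A short proof of the logarithmic bound\\ on irredundant bases of finite primitive groups}}
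\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kelsey and Roney-Dougal proved that in a primitive group of degree $n$ which is not large base, every irredundant base has fewer than $5\log n$ points. We give a much shorter proof, with the same constant. The actions of classical groups on subspaces are handled by one dimension count and one orbit estimate. The non-standard almost simple groups are handled together, by an elementary lemma on groups with a base of size six.
\end{abstract}

\section{Introduction}

Let $G$ be a permutation group on a finite set $\Omega$ of size $n\geq 2$. A sequence of points is a \emph{base} if only the identity fixes all of them, and $\bb(G)$ is the length of a shortest base. A base is \emph{irredundant} if each of its points is moved by the pointwise stabilizer of the earlier ones, and $\I(G)=\I(G,\Omega)$ is the length of a longest irredundant base. Logarithms are to base $2$.

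A primitive group $G$ is \emph{large base} if $\Alt_r^k\trianglelefteq G\leq \Sym_r\wr\Sym_k$ for some $r$ and some $k\geq1$, where $\Sym_r$ acts on the subsets of $\{1,\dots,r\}$ of a fixed size and the wreath product has its product action. For all other primitive groups, Liebeck \cite{Liebeck} showed that $\bb(G)<9\log n$. Gill, Lod\`a and Spiga \cite{GLS} conjectured that $\I(G)=O(\log n)$ for the same groups. They obtained $\I(G)<7\log n$ except for groups built from classical groups acting on subspaces or pairs of subspaces. Kelsey and Roney-Dougal then settled the conjecture.

\begin{theorem}[\cite{KRD}]\label{main}
Every primitive group $G$ of degree $n$ that is not large base satisfies $\I(G)<5\log n$.
\end{theorem}

As explained in \cite{KRD}, logarithmic bounds follow for the height, the relational complexity and the size of a minimal base. Finer bounds on $\I(G)$ have since been found for particular families \cite{GL,RDW}, but we know of no other proof of Theorem~\ref{main} in full.

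The proof given here keeps the division into cases used in \cite{GLS,KRD}, and removes most of the work within the cases. There are three main changes.

The first concerns $\GL_d(q)$ acting on $m$-spaces. From \cite[Section~3]{KRD} we take the idea of replacing stabilizers by spaces of linear maps, and of choosing a basis adapted to the sequence of subspaces. There the drop in dimension is estimated at each step, and an optimization problem is then solved. We instead truncate the maps so that they all lie in one space of dimension at most $md$. This gives the bound $(m+1)d$ in a paragraph (Proposition~\ref{key}). The bound $(m+1)d-2m+1$ of \cite{KRD} is sharper, but the difference is not needed.

Second, one argument bounds the degrees of the symplectic, unitary and orthogonal groups on subspaces (Lemma~\ref{orbit}). It extends to arbitrary subspaces the familiar fact that a unipotent radical acts regularly on the totally singular subspaces opposite to a given one.

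Third, we show that a transitive group with $\bb(G)\leq6$ has $\I(G)\leq 5\log n-2$ (Lemma~\ref{criteria}). This replaces both the classification \cite{Bur18} of the non-standard groups with $\bb(G)=6$ and the calculations in \cite{KRD} for those groups, which have sporadic socle or socle $E_6(q)$ or $E_7(q)$.

No result of \cite{GLS} or \cite{KRD} is assumed. Besides standard facts about classical groups, we quote the O'Nan--Scott Theorem, the length of $\Sym_r$, and the solution of Cameron's base size conjecture. All three are also used in \cite{KRD}, and they depend on the classification of finite simple groups.

Section~\ref{prelim} contains general lemmas, and Section~\ref{subspaces} the two estimates for subspaces. Almost simple groups are treated in Section~\ref{AS}, and Theorem~\ref{main} is deduced in Section~\ref{final}.

\section{Preliminary bounds}\label{prelim}

It is convenient to allow unfaithful actions. Call a sequence $(\omega_1,\dots,\omega_l)$ \emph{irredundant} if for each $i$ some $g_i\in G$ fixes $\omega_1,\dots,\omega_{i-1}$ and moves $\omega_i$. We call $g_i$ a \emph{witness} for $\omega_i$, and write $G^{(i)}=G_{\omega_1,\dots,\omega_i}$. Let $\I(G,\Omega)$ be the greatest length of such a sequence; for faithful actions this agrees with the earlier definition. A subsequence of an irredundant sequence is irredundant, with the same witnesses. Passing to a subgroup or to an invariant subset cannot increase $\I$.

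Let $\ell(G)$ be the greatest length of a chain of subgroups of $G$, and let $\nu(x)$ be the number of prime factors of $x$, counted with multiplicity. Then $\I(G)\leq\ell(G)\leq\nu(|G|)\leq\log|G|$. Cameron, Solomon and Turull \cite{CST} proved that $\ell(\Sym_r)$ is $\lceil 3r/2\rceil-1$ minus the number of ones in the binary expansion of $r$. In particular,
\begin{equation}\label{cst}
\ell(\Sym_r)\leq\tfrac32(r-1).
\end{equation}

The next lemma is essentially \cite[Lemmas~2.6 and~2.8, Proposition~3.1]{GLS}.

\begin{lemma}\label{basic}
Let $G$ be a finite group acting on $\Omega$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $N\trianglelefteq G$, then $\I(G)\leq\I(N)+\ell(G/N)$.
\item If $\Omega=\Omega_1\times\dots\times\Omega_k$ is a product of $G$-sets, then $\I(G,\Omega)\leq\sum_j\I(G,\Omega_j)$.
\item If $G$ has a regular normal subgroup, then $\I(G)\leq1+\log|\Omega|$.
\end{enumerate}
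\end{lemma}

\begin{proof}
Let $(\omega_1,\dots,\omega_l)$ be irredundant.

(i) Since $|G^{(i)}|=|G^{(i)}N/N|\,|G^{(i)}\cap N|$, one of these two factors drops at each step. The first drops at most $\ell(G/N)$ times. When the second drops, $\omega_i$ has a witness in $N$.

(ii) Assign to each $\omega_i$ a coordinate that its witness moves. The points assigned to coordinate $j$ project to an irredundant sequence in $\Omega_j$.

(iii) Identify $\Omega$ with the regular normal subgroup so that $\omega_1=1$. Then $G_{\omega_1}$ acts by automorphisms, so for $i\geq2$ a witness for $\omega_i$ fixes $\langle\omega_1,\dots,\omega_{i-1}\rangle$ pointwise. Hence the subgroups $\langle\omega_1,\dots,\omega_i\rangle$ strictly increase, and $2^{l-1}\leq|\Omega|$.
\end{proof}

\begin{lemma}\label{criteria}
Let $G$ be a transitive permutation group of degree $n\geq2$.
\begin{enumerate}[label=\rm(\roman*)]
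\item If $6|G|\leq n^6$, then $\I(G)<5\log n-\frac32$.
\item If $\bb(G)\leq6$, then $\I(G)\leq5\log n-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By transitivity, $\I(G)\leq1+\nu(|G_\omega|)$ for any point $\omega$. In (i) we have $|G_\omega|\leq n^5/6$, and the claim follows from $\log6>\frac52$.

For (ii), take a base $(\omega_1,\dots,\omega_6)$, repeating points if necessary. Let $O_i$ be the orbit of $\omega_i$ under $G^{(i-1)}$, and let $n_i=|O_i|$. Then $|G_{\omega_1}|=n_2\cdots n_6$, so
\[
\I(G)\leq1+\nu(n_2)+\dots+\nu(n_6).
\]
Each $\nu(n_i)$ is at most $\log n$, so it suffices to show that $\nu(n_i)\leq\log n-1$ for all but at most two values of $i$.

This inequality is clear if $n_i\leq n/2$. It also holds if $n_i$ is divisible by $9$ or by a prime greater than $3$, since then $n_i>2^{\nu(n_i)+1}$. So an exceptional $n_i$ lies in $(n/2,n]$ and has the form $2^a$ or $3\cdot2^a$. There are at most two such integers.

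Finally, the $n_i$ that exceed $n/2$ are distinct. Indeed, if $i<j$ and $n_i,n_j>n/2$, then $O_j$ meets $O_i$, and so $O_j\subseteq O_i$. The containment is proper, because $\omega_i$ is fixed by $G^{(j-1)}$ and $n_j>1$.
\end{proof}

\section{Classical groups acting on subspaces}\label{subspaces}

In this section $V$ is a vector space of dimension $d$ over $\F_q$, and $\PG_m(V)$ is the set of its $m$-dimensional subspaces, where $1\leq m\leq d/2$.

\subsection{An upper bound in terms of $d$ and $m$}

\begin{proposition}\label{key}
If $\Omega$ is $\PG_m(V)$ or $\PG_{d-m}(V)$, then $\I(\GL(V),\Omega)\leq(m+1)d$.
\end{proposition}

\begin{proof}
By duality we may take $\Omega=\PG_m(V)$. Let $(U_1,\dots,U_l)$ be irredundant, with witnesses $g_1,\dots,g_l$, and put $W_i=U_1+\dots+U_i$. Choose disjoint sets $B_i\subseteq U_i$ in turn, so that $B_1\cup\dots\cup B_i$ is a basis of $W_i$. At most $d$ of the $B_i$ are non-empty. We show that at most $md$ are empty.

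Let $M_0$ be the space of linear maps $h\colon W_l\to V$ such that $B_jh\subseteq U_j$ for all $j$. Each basis vector is sent into a prescribed $m$-space, so $\dim M_0\leq md$. Consider the descending chain of subspaces
\[
M_i=\{h\in M_0\mid U_jh\leq U_j\text{ for all }j\leq i\}.
\]
Suppose that $B_i=\emptyset$. Define $h$ to agree with $g_i$ on $B_1\cup\dots\cup B_{i-1}$ and to vanish on the other basis vectors. Then $h\in M_0$, since $g_i$ stabilizes $U_1,\dots,U_{i-1}$. Moreover $h$ agrees with $g_i$ on $W_{i-1}=W_i$, which contains $U_1,\dots,U_i$. Hence $h\in M_{i-1}\setminus M_i$. The chain can drop at most $md$ times, as required.
\end{proof}

\subsection{A lower bound on orbit lengths}

Now let $V$ carry an alternating, hermitian or quadratic form whose associated sesquilinear form $\beta$ is non-degenerate, with $d\geq7$ in the quadratic case. Put $\eps=1,0,-1$ respectively, and let $S$ be the corresponding group $\Sp(V)$, $\mathrm{SU}(V)$ or $\Omega(V)$. Note that $q$ is the order of the field of scalars even in the hermitian case. By the order formulae, the isometry group $X_k$ of any non-degenerate $k$-space of the same kind satisfies
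\begin{equation}\label{order}
|X_k|\leq3q^{k(k+\eps)/2}.
\end{equation}

\begin{lemma}\label{orbit}
Let $U\in\PG_m(V)$. If $m$ exceeds the Witt index of $V$, assume that $U$ is non-degenerate. Then the $S$-orbit of $U$ has length at least $q^c$, where $c=\frac12m(2d-3m+\eps)$.
\end{lemma}

\begin{proof}
Suppose first that $m$ is at most the Witt index. We claim that $V=U\oplus E^\perp$ for some totally singular $m$-space $E$. Take mutually orthogonal hyperbolic pairs $(x_i,y_i)$ for $1\leq i\leq m$, and put $v_i=y_i+\sum_{j\leq i}\lambda_{ij}x_j$. Then $\beta(v_i,v_j)=\lambda_{ij}$ for $j<i$. The hermitian form takes the value $\lambda_{ii}+\overline{\lambda}_{ii}$ at $v_i$, and the quadratic form takes the value $\lambda_{ii}$. So we may choose the $\lambda_{ij}$ to make $\langle v_1,\dots,v_m\rangle$ isometric to $U$. This space is a complement to $\langle x_1,\dots,x_m\rangle^\perp$, and the claim follows from Witt's Lemma.

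Let $R$ be the unipotent radical of the stabilizer of $E$ in $S$. It acts trivially on $E$, $E^\perp/E$ and $V/E^\perp$, and has order $q^c$; see \cite[Section~4.1]{KL}. Since $V=U^\perp\oplus E$, the space $Y=U^\perp\cap E^\perp$ is a complement to $E$ in $E^\perp$. An element of $R$ that stabilizes $U$ also stabilizes $Y$. It therefore acts trivially on $U\cong V/E^\perp$, on $Y\cong E^\perp/E$ and on $E$, and so is the identity. Thus the $R$-orbit of $U$ already has length $q^c$.

If $m$ exceeds the Witt index, then $S=\Omega^-_{2m}(q)$ with $m\geq4$. Here $|S|\geq\frac14q^{m(2m-1)}$. The stabilizer of $U$ preserves $U\oplus U^\perp$, so has order at most $9q^{m(m-1)}$ by \eqref{order}. The orbit has length at least $q^{m^2}/36>q^{m(m-1)/2}=q^c$.
\end{proof}

\section{Almost simple groups}\label{AS}

Throughout this section $G$ is an almost simple primitive group of degree $n$ on $\Omega$, with socle $G_0$. We prove the following bound, in which the term $\frac32$ will pay for the top group of a wreath product.

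\begin{theorem}\label{ASthm}
If $G$ is not large base, then
\begin{equation}\label{goal}
\I(G)\leq5\log n-\tfrac32.\tag{$*$}
\end{equation}
\end{theorem}

\begin{definition}
A classical group is in a \emph{subspace action} if its point stabilizer belongs to Aschbacher's class $\mathcal C_1$, or if $G_0=\Sp_d(q)$ with $q$ even and the point stabilizer in $G_0$ is $\mathrm O_d^\pm(q)$ (see \cite[Section~5]{BG}). The group $G$ is \emph{standard} if, up to equivalence, it is a classical group in a subspace action, or $G_0=\Alt_r$ and $\Omega$ is an orbit of subsets or partitions of $\{1,\dots,r\}$.
\end{definition}

We first set aside the socles with exceptional automorphisms or an orthogonal module of dimension at most $6$. Call $G_0$ \emph{small} if it is isomorphic to $\PSL_2(q)$, $\PSL_4(q)$, $\PSU_4(q)$, $\PSp_4(q)'$ or $\POm_8^+(q)$, in the usual notation, with $q=p^f$ and $p$ prime.

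\begin{lemma}\label{small}
If $G_0$ is small, then \eqref{goal} holds.
\end{lemma}

\begin{proof}
The orders of the automorphism groups and the minimal degrees \cite[Table~4]{GMPS} give the following bounds. The last two columns cover the groups omitted from the others, since $\PSU_4(2)\cong\PSp_4(3)$.
\[
\begin{array}{cccccc}
\toprule
G_0&\PSL_2(q)&\PSL_4(q),\ \PSU_4(q),\ \PSp_4(q)&\POm_8^+(q)&\Alt_6&\Alt_8\\
&q\neq9&q\geq3&&&\\
\midrule
|G|\leq&fq^3&2fq^{15}&6fq^{28}&1440&40320\\
n\geq&q&q^3&q^6&6&8\\
\bottomrule
\end{array}
\]
In each column $6|G|\leq n^6$, so Lemma~\ref{criteria}(i) applies.
\end{proof}

Until Section~\ref{ASproof}, let $G$ be a classical group in a subspace action, with $G_0$ not small. Let its natural module $V$ have dimension $d$ over $\F_q$, where $q=p^f$. Then $d=3$ or $d\geq5$, and $d\geq7$ if $G_0$ is orthogonal. By the description of $\mathcal C_1$ in \cite[Section~4.1]{KL}, we may assume that one of the following holds.
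\begin{enumerate}[label=(\Alph*)]
\item $G_0=\PSL(V)$ and $\Omega=\PG_m(V)$, with $m\leq d/2$.
\item $G_0=\PSL(V)$, and $\Omega$ consists of the pairs $\{U,W\}$ of dimensions $m<d/2$ and $d-m$ with $U<W$, or of those with $U\oplus W=V$.
\item $G_0$ is symplectic, unitary or orthogonal, and $G$ is induced by semilinear similarities of $V$. The set $\Omega$ is an orbit of $m$-spaces with $m\leq d/2$, and these are totally singular, non-degenerate, or non-singular $1$-spaces.
\item $G_0=\Sp_d(q)$ with $q$ even, and $\Omega$ is an orbit of quadratic forms that polarize to the symplectic form.
\end{enumerate}

\begin{lemma}\label{test}
Suppose that $\I(G\cap\PGL(V))\leq a$ and $n\geq q^c$, where $5c-a\geq\frac52$. Then \eqref{goal} holds.
\end{lemma}

\begin{proof}
The normal subgroup $G\cap\PGL(V)$ has index at most $2f\leq q$ in $G$. By Lemma~\ref{basic}(i),
\[
\I(G)+\tfrac32\leq a+\log q+\tfrac32\leq(a+\tfrac52)\log q\leq5c\log q\leq5\log n.\qedhere
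\]
\end{proof}

\subsection{Linear groups}

\begin{proposition}\label{linear}
In Cases {\rm(A)} and {\rm(B)}, \eqref{goal} holds.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{test}, using $|\PG_m(V)|\geq q^{m(d-m)}$. In Case (A), take $c=m(d-m)$, and $a=(m+1)d$ by Proposition~\ref{key}. Then $5c-a=d(4m-1)-5m^2$. This equals $3d-5\geq4$ if $m=1$, and is at least $3m^2-2m\geq8$ otherwise.

In Case (B), $G\cap\PGL(V)$ acts on $\Omega$ as on a subset of $\PG_m(V)\times\PG_{d-m}(V)$. By Lemma~\ref{basic}(ii) and Proposition~\ref{key} we may take $a=2(m+1)d$. For each $U$ there are at least $q^{m(d-2m)}$ choices of $W$, so we may take $c=m(2d-3m)$. Since $d\geq2m+1$,
\[
5c-a=d(8m-2)-15m^2\geq m^2+4m-2\geq3.\qedhere
\]
\end{proof}

\subsection{The remaining classical groups}

\begin{proposition}\label{forms}
In Cases {\rm(C)} and {\rm(D)}, \eqref{goal} holds.
\end{proposition}

\begin{proof}
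In Case (C), Lemma~\ref{orbit} gives $n\geq q^c$ with $c=\frac12m(2d-3m+\eps)$. If $d\geq2m+2$, take $a=(m+1)d$ by Proposition~\ref{key}. Then
\[
5c-a\geq d(4m-1)-\tfrac52m(3m+1).
\]
The right side is $3d-10\geq5$ if $m=1$, and is at least $\frac12(m^2+7m-4)\geq7$ otherwise. So Lemma~\ref{test} applies.

If $d\leq2m+1$, we use the order of $G$ instead. By \eqref{order}, $|G|\leq f|X_d|\leq q^{d(d+\eps)/2+2}$. Also
\[
10c-d(d+\eps)=
\begin{cases}
m(m+3\eps)&\text{if }d=2m,\\
m^2+6m-1+(3m-1)\eps&\text{if }d=2m+1.
\end{cases}
\]
The first expression is at least $4$, because there $m\geq3$, and $m\geq4$ when $\eps=-1$. The second is at least $m^2+3m\geq4$. Hence $|G|\leq q^{5c}\leq n^5$. As $n\geq6$, Lemma~\ref{criteria}(i) applies.

In Case (D), let $N$ be the additive group of quadratic forms on $V$ that polarize to zero. It has order $q^d$, and $\Omega$ lies in a coset of $N$. The group $G\leq\Sp_d(q)\rtimes\Aut(\F_q)$ acts additively on quadratic forms and preserves this coset, so it normalizes the regular action of $N$ on the coset by translation. Lemma~\ref{basic}(iii), applied to $NG$, gives $\I(G)\leq1+\log q^d$. Since $n=\frac12q^{d/2}(q^{d/2}\pm1)\geq q^d/4$, we obtain $\I(G)\leq3+\log n$, and \eqref{goal} follows.
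\end{proof}

\subsection{Proof of Theorem~\ref{ASthm}}\label{ASproof}

We quote the solution of Cameron's conjecture, due to Burness and his coauthors.

\begin{theorem}[\cite{Bur07,BGS,BLS,BOW}]\label{cameron}
If $G$ is not standard, then either $\bb(G)\leq6$, or $G=\mathrm M_{24}$ and $n=24$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{ASthm}]
If $\bb(G)\leq6$, then Lemma~\ref{criteria}(ii) applies. If $G=\mathrm M_{24}$, of order $2^{10}\cdot3^3\cdot5\cdot7\cdot11\cdot23$, then $\I(G)\leq17<5\log24-\frac32$. So we may assume that $G$ is standard, and by Lemma~\ref{small} that $G_0$ is not small. Propositions~\ref{linear} and~\ref{forms} cover the classical groups.

This leaves $G_0=\Alt_r$ with $r\neq6$, so that $G\leq\Sym_r$. As $G$ is primitive and not large base, $\Omega$ is the set of partitions of $\{1,\dots,r\}$ into $s$ parts of size $t$, for some $s,t\geq2$. Arrange the $r$ points in $t$ rows of length $s$. Counting only the partitions whose parts meet every row gives
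\[
n\geq(s!)^{t-1}\geq2^{(s-1)(t-1)}\geq2^{r/2-1},
\]
where the last step uses $(s-2)(t-2)\geq0$. By \eqref{cst}, $\I(G)\leq\frac32(r-1)\leq3\log n+\frac32$, and \eqref{goal} follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{final}

By the O'Nan--Scott Theorem \cite{LPS}, a primitive group $G$ of degree $n$ satisfies one of the following.
\begin{enumerate}[label=(\alph*)]
\item $G$ has a regular normal subgroup.
\item $\Soc(G)=T^k$ with $T$ non-abelian simple, $n\geq|T|^{k/2}$, and the product of some of the $k$ simple factors is regular.
\item $G\leq H\wr\Sym_k$ in product action on $\Delta^k$, where $k\geq1$, the group $H$ is almost simple and primitive on $\Delta$, and $\Soc(G)=\Soc(H)^k$.
\end{enumerate}
Case (b) covers the simple and compound diagonal types. For these, a point stabilizer in the socle is a direct product of diagonal subgroups, each involving at least two factors, and omitting one factor from each leaves a regular subgroup.

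\begin{proof}[Proof of Theorem~\ref{main}]
In Case (a), Lemma~\ref{basic}(iii) gives $\I(G)\leq1+\log n<5\log n$.

In Case (b), let $K$ be the kernel of the action of $G$ on the $k$ simple factors. The regular subgroup is normal in $K$, and $\log n\geq\frac k2\log60>\frac32k$. By Lemma~\ref{basic}(i) and (iii), together with \eqref{cst},
\[
\I(G)\leq\I(K)+\ell(\Sym_k)\leq1+\log n+\tfrac32(k-1)<2\log n.
\]

In Case (c), if $H$ were large base then $G$ would be too. So Theorem~\ref{ASthm} applies to $H$. By Lemma~\ref{basic}(i) and (ii), together with \eqref{cst},
\[
\I(G)\leq k\,\I(H,\Delta)+\ell(\Sym_k)\leq k\bigl(5\log|\Delta|-\tfrac32\bigr)+\tfrac32(k-1)=5\log n-\tfrac32.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bur07} T.~C. Burness, On base sizes for actions of finite classical groups, \emph{J. London Math. Soc.} (2) \textbf{75} (2007), 545--562.

\bibitem{Bur18} T.~C. Burness, On base sizes for almost simple primitive groups, \emph{J. Algebra} \textbf{516} (2018), 38--74.

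\bibitem{BG} T.~C. Burness and R.~M. Guralnick, Fixed point ratios for finite primitive groups and applications, \emph{Adv. Math.} \textbf{411} (2022), 108778.

\bibitem{BGS} T.~C. Burness, R.~M. Guralnick and J.~Saxl, On base sizes for symmetric groups, \emph{Bull. London Math. Soc.} \textbf{43} (2011), 386--391.

\bibitem{BLS} T.~C. Burness, M.~W. Liebeck and A.~Shalev, Base sizes for simple groups and a conjecture of Cameron, \emph{Proc. London Math. Soc.} (3) \textbf{98} (2009), 116--162.

\bibitem{BOW} T.~C. Burness, E.~A. O'Brien and R.~A. Wilson, Base sizes for sporadic simple groups, \emph{Israel J. Math.} \textbf{177} (2010), 307--333.

\bibitem{CST} P.~J. Cameron, R.~Solomon and A.~Turull, Chains of subgroups in symmetric groups, \emph{J. Algebra} \textbf{127} (1989), 340--352.

\bibitem{GL} N.~Gill and M.~W. Liebeck, Irredundant bases for finite groups of Lie type, arXiv:2212.07853.

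\bibitem{GLS} N.~Gill, B.~Lod\`a and P.~Spiga, On the height and relational complexity of a finite permutation group, \emph{Nagoya Math. J.} \textbf{246} (2022), 372--411; arXiv:2005.03942.

\bibitem{GMPS} S.~Guest, J.~Morris, C.~E. Praeger and P.~Spiga, On the maximum orders of elements of finite almost simple groups and primitive permutation groups, \emph{Trans. Amer. Math. Soc.} \textbf{367} (2015), 7665--7694.

\bibitem{KRD} V.~Kelsey and C.~M. Roney-Dougal, On relational complexity and base size of finite primitive groups, \emph{Pacific J. Math.} \textbf{318} (2022), 89--108; arXiv:2107.14208.

\bibitem{KL} P.~Kleidman and M.~Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, London Math. Soc. Lecture Note Ser. 129, Cambridge University Press, 1990.

\bibitem{Liebeck} M.~W. Liebeck, On minimal degrees and base sizes of primitive permutation groups, \emph{Arch. Math.} \textbf{43} (1984), 11--15.

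\bibitem{LPS} M.~W. Liebeck, C.~E. Praeger and J.~Saxl, On the O'Nan--Scott theorem for finite primitive permutation groups, \emph{J. Austral. Math. Soc. Ser. A} \textbf{44} (1988), 389--396.

\bibitem{RDW} C.~M. Roney-Dougal and P.~Wu, Irredundant bases for the symmetric group, arXiv:2309.00092.

\end{thebibliography}
\end{document}
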